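\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Question}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\mathsf{t}}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}

\title{Intrinsic ergodicity of planar bounded density shifts is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a binary bounded density shift on $\Z^2$, given by finitely many windows, has a unique measure of maximal entropy. The problem is $\Pi^0_2$-complete. The same holds for uniqueness of the equilibrium state of a nearest neighbor potential on a planar full shift at positive temperature. Consequently, no effective list of sufficient conditions captures uniqueness, or its failure, in either class.
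\end{abstract}

\section{Introduction}

A basic task of thermodynamic formalism is to tell, from the rules that define a system, whether it has one equilibrium state or several. A subshift with only one measure of maximal entropy is called intrinsically ergodic, and the coexistence of several equilibrium states is a phase transition. Many sufficient conditions are known for each alternative. In this paper we show that in the plane no complete criterion exists, even for systems defined by finitely many upper bounds on sums of letters.

Stanley's bounded density shifts \cite{stanley} are obtained by bounding the sum of the letters on each interval of $\Z$. Garc\'ia-Ramos, Pavlov and Reyes \cite{GPR} used the decompositions of \cite{CT} to give a condition on the bounds that implies intrinsic ergodicity, and conjectured that no condition is needed. We study the corresponding problem on $\Z^2$, with intervals replaced by finitely many finite sets, which we call windows. The resulting binary subshifts are exactly the hereditary shifts of finite type. They have specification, dense periodic points, decidable languages and computable entropy. On $\Z$ the first of these properties already gives intrinsic ergodicity \cite{bowen}. Our main result is the following.

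\begin{Theorem}\label{thm:A}
No algorithm decides, given finitely many windows and bounds, whether the bounded density shift $X_f\subset\{0,1\}^{\Z^2}$ is intrinsically ergodic. This problem is $\Pi^0_2$-complete, even under the promise that $X_f$ has at most two ergodic measures of maximal entropy.
\end{Theorem}

So the problem is strictly harder than the halting problem. Forbidden patterns are not needed for this. Given a finite set $T$ of Wang tiles and $x\in T^{\Z^2}$, let $H_T(x)$ count the mismatches between the tile at the origin and its right and upper neighbors.

\begin{Theorem}\label{thm:B}
From a Turing machine $\mathcal M$ one can compute a tile set $T$ and an integer $\beta_0$ with the following property. For every $\beta\geq\beta_0$, the potential $-\beta H_T$ on the full shift $T^{\Z^2}$ has a unique equilibrium state if $\mathcal M$ prints infinitely often, and exactly two ergodic equilibrium states otherwise. Uniqueness of the equilibrium state is $\Pi^0_2$-complete for integer valued nearest neighbor potentials on planar full shifts.
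\end{Theorem}

Throughout, equilibrium states are shift invariant.

Burton and Steif \cite{BS} showed that planar shifts of finite type with specification can have several measures of maximal entropy; for a sufficient condition for uniqueness see \cite{pavlov}. Among arbitrary planar shifts of finite type, intrinsic ergodicity is undecidable simply because emptiness is \cite{berger}. That argument does not apply to our systems, in which any embedded computation suffers errors at a positive density of sites. The undecidability theorems for phase diagrams that we know of concern zero temperature, either in quantum systems \cite{CPW,BCW} or as a limit of classical ones \cite{GST}. Computation that survives independent errors was constructed by G\'acs \cite{gacs} for cellular automata and by Durand, Romashchenko and Shen \cite{DRS} for tilings. At positive temperature, Mi\k{e}kisz and Taati \cite{MT} built a four-dimensional finite-range model with Gibbs states that follow an aperiodic tiling. Here we need to control all equilibrium states of a planar system.

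The difficulty is that errors in equilibrium are not independent of the computation. Their free energy depends on the data beneath them. This biases the data in a region by an amount proportional to its area, whereas a tiling can resist only along the boundary. Robinson's tilings, for example, are unstable under arbitrarily small biases \cite{miekisz}. We remove the bias by secret sharing. In Section 3 we build a hierarchy of tile sets in which a small patch reveals nothing about the next level, apart from one sign that is protected by a symmetry. In Section 4 we show that the first order effect of errors then cancels at every scale. In Section 5 we count the equilibrium states (Theorem~\ref{thm:main}), and in Section 6 we deduce the two theorems above.

Several ingredients are borrowed. Self-simulating tile sets, the repair of holes and the hierarchical classification of errors come from \cite{gacs,DRS}. Hiding a computation from local probes is the idea of \cite{ISW}, and we do it with group words in the manner of Barrington \cite{barrington} and Kilian \cite{kilian}. The renormalization step follows the scheme of extraction and reblocking in \cite{brydges}, with a multiscale notion of size inspired by \cite{FS}.

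\section{Definitions and preliminary results}

\subsection{Subshifts}
Let $\mathcal A$ be a finite alphabet. A \emph{subshift} is a closed set $\Omega\subset\mathcal A^{\Z^2}$ that is invariant under the shifts $\sigma^v$, $v\in\Z^2$. It is of \emph{finite type} if it is defined by finitely many forbidden patterns. A symbol is \emph{safe} if writing it at any site of a point of $\Omega$ gives a point of $\Omega$. A function is \emph{local} if it depends on finitely many coordinates. All distances are in the supremum norm. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{Measures of maximal entropy}
The \emph{pressure} of a real local function $\psi$ is $P(\psi)=\sup_\mu\,(h_\mu+\int\psi\,d\mu)$, where $\mu$ ranges over the invariant probability measures on $\Omega$. The maximizers are the \emph{equilibrium states} of $\psi$. For constant $\psi$ they are the \emph{measures of maximal entropy}. We use the following facts from \cite{ruelle}. Equilibrium states exist, and almost all their ergodic components are equilibrium states. The right derivative of the convex function $t\mapsto P(\psi+t\phi)$ at $0$ is the maximum of $\int\phi\,d\mu$ over the equilibrium states of $\psi$.

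If $\Omega$ is of finite type and has a safe symbol, then patterns can be glued along corridors of that symbol. Hence
\begin{equation}\label{eq:torus}
P(\psi)=\frac1{n^2}\log\sum_x\exp\sum_v\psi(\sigma^vx)+O(1/n),
\end{equation}
where $x$ ranges over the legal configurations on $(\Z/n\Z)^2$ and $v$ over its sites. The implied constant is computable.

\subsection{Bounded density shifts}
Let $f$ assign a nonnegative integer to each of finitely many finite sets $W\subset\Z^2$, called \emph{windows}. The associated \emph{bounded density shift} is
\[
X_f=\Big\{x\in\{0,1\}^{\Z^2}:\ \sum_{w\in W}x_{v+w}\leq f(W)\text{ for all windows }W\text{ and all }v\in\Z^2\Big\}.
\]
It is of finite type and \emph{hereditary}, that is, $0$ is safe. Conversely, let $X$ be a hereditary binary subshift defined by $n\times n$ patterns. Take as windows the sets $W\subset[0,n)^2$ whose indicator is not in $X$, and put $f(W)=\#W-1$. Then $X=X_f$.

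\subsection{Decision problems}
A set of inputs $e$ is $\Pi^0_2$ if it is defined by a formula $\forall i\,\exists j\,R(e,i,j)$ with $R$ decidable. It is $\Pi^0_2$\emph{-complete} if moreover every $\Pi^0_2$ set computably reduces to it. The set of Turing machines that print an output symbol infinitely often is $\Pi^0_2$-complete \cite{soare}.

\begin{Lemma}\label{lem:upper}
For rational local potentials on shifts of finite type with a safe symbol, uniqueness of the equilibrium state is a $\Pi^0_2$ property.
\end{Lemma}

\begin{proof}
Uniqueness holds if and only if for every indicator $\phi$ of a cylinder and every $i\geq1$ there is a rational $t>0$ with $P(\psi+t\phi)+P(\psi-t\phi)-2P(\psi)<t/i$. By \eqref{eq:torus}, a true inequality of this form is confirmed by a finite computation.
\end{proof}

\section{Tile sets}

From now on we fix a machine $\mathcal M$. We call $k\geq0$ a \emph{reset} if $k=2^j$ and $\mathcal M$ prints at step $j$.

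A \emph{tile} is a unit square with colored sides. In a \emph{tiling}, adjacent tiles have the same color on their common side.

\begin{Proposition}\label{prop:tiles}
There is an absolute constant $G$ with the following property. From $\mathcal M$ one can compute an integer $\ell$ and nonempty tile sets $T_0,T_1,\ldots$ such that the following hold for every $k$, where $N=N_k=G(k+\ell)^2$.
\begin{enumerate}
\item[(T1)] We have $\#T_k\leq CN^2$. Every tile has a \emph{position} in $(\Z/N\Z)^2$. Colors record the position and direction of their edge, so adjacent tiles have consecutive positions. A \emph{block} is a tiling of an $N\times N$ square whose lower left tile has position $(0,0)$.
\item[(T2)] Each color of $T_{k+1}$ has $\nu_k\geq1$ \emph{spellings}, which are words of $N$ colors of $T_k$ positioned along a side of a block. Different colors have different spellings. The number of blocks with four given side words is $\gamma_k\geq1$ if these words spell a tile of $T_{k+1}$, called the \emph{parent}, and is $0$ otherwise.
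\item[(T3)] There is an involution $J$ of the colors of each $T_k$ that preserves positions and maps tiles to tiles. It maps spellings of $c$ to spellings of $Jc$.
\item[(T4)] Let $U$ be a rectangle with corners in $N\Z^2$ and $Q$ a rectangle of sites with sides at most $25$. Every tiling of $U\setminus Q$ in which positions agree with coordinates modulo $N$ extends uniquely to a tiling of $U$.
\item[(T5)] For each $25\times25$ square of sites $Q\subset[0,5N]^2$ there is a $J$-invariant probability distribution $\pi_Q$ on tilings of $Q$ with the following property. Let $y$ be uniformly distributed among the tilings of $[0,5N]^2$ by blocks with prescribed matching parents. Then $\mathbb E\,g(y|_Q)=\pi_Q(g)$ for every $J$-invariant function $g$, and for every function $g$ if $k$ is a reset.
\item[(T6)] Each tile $\tl$ has a \emph{spin} $\spn(\tl)\in\{-1,0,1\}$, and $\spn(J\tl)=-\spn(\tl)$. The tiles of a block at distance at least $G$ from its boundary have a common nonzero spin. If $k$ is not a reset and the parent has nonzero spin, this common spin is that of the parent.
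\end{enumerate}
\end{Proposition}

\begin{proof}
Put $n=(k+\ell)^2$. We define $T_k$ in terms of $k$, $\ell$ and a program, and choose the program afterwards.

\emph{Step 1: an array of constraints.} Consider an $n\times n$ array of cells. Each edge carries a value in a fixed finite vector space $V_0$ over $\mathbb F_2$, and there is one more bit $s$. A cell $u$ sees the vector $c_u\in V=V_0^4\times\mathbb F_2$ formed by the values on its edges and by $s$. Cells on the boundary of the array see $0$ in place of $s$. A \emph{solution} is an assignment with $c_u\in R_u$ for all $u$, where the sets $R_u\subset V$ impose the standard layout of \cite[Section 2.2]{DRS}, as follows.

Side $i$ of the array carries a string $c_i$ of $O(\log n)$ bits and a bit $b_i$, at the same places on opposite sides. The four bits $b_i$ are copied along paths to an interior cell, which emits the four sums $b_i+s$. These sums, the strings $c_i$ and one unconstrained bit $r$ are copied to the input row of a rectangle. The rectangle holds an accepting space-time diagram of a fixed deterministic universal machine. The program and the numbers $k,\ell$ are written into the input row by the sets $R_u$. Unused coordinates are $0$.

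Thus each accepted choice of $(c_i,b_i)_i$, $s$ and $r$ gives exactly one solution, and $R_u$ can be computed in time polynomial in $\log n$. Adding $1$ to $s$ and to all copies of the $b_i$ changes $c_u$ by a fixed vector $\jmath_u$, and $R_u+\jmath_u=R_u$.

\emph{Step 2: hiding the values.} Write the value on each edge as a sum of three \emph{shares} in $V_0$. Let $\Gamma$ be the symmetric group of $V\times\{1,2,3\}$, and let $\theta_c\in\Gamma$ be translation by $c\in V$. Given a cell $u$, let $\alpha$ exchange $1$ and $2$ in the fibers over $\{0,\jmath_u\}$, and let $\alpha'$ exchange $2$ and $3$ in the fibers over $V\setminus R_u$. The involutions $\theta_c\alpha\theta_c$ and $\alpha'$ commute exactly when they act in disjoint sets of fibers. So
\[
(\theta_c\alpha\theta_c\alpha')^2=1\quad\Longleftrightarrow\quad c\in R_u.
\]
Expand $\theta_{c_u}$ as a product of thirteen translations, one for each share and one for the last coordinate. The word becomes $g_1\cdots g_{56}$, and each letter is constant or depends on one share or on $s$. Introduce variables $h_j\in\Gamma$, $j\in\Z/56\Z$, subject to
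\begin{equation}\label{eq:loop}
h_j=h_{j-1}g_j.
\end{equation}
This system has one solution for each value of $h_0$ if $c_u\in R_u$, and none otherwise.

Let $J$ add $1$ to $s$ and perform the change of edge values from Step 1 on the first share of each edge. Let it replace $h_j$ by $h_j\theta_{\delta_j}$, where $\delta_j$ is the total change in the translations among $g_1,\ldots,g_j$. When the letter $\alpha$ or $\alpha'$ is reached we have $\delta_j\in\{0,\jmath_u\}$, and $\theta_{\jmath_u}$ commutes with both letters. Also $\delta_{56}=0$. So $J$ is an involution that acts on each variable separately and preserves each equation \eqref{eq:loop}.

\emph{Step 3: the tiles.} Make the same polygonal drawing in every cell. In its interior draw a simple closed curve, cut into $56$ arcs that represent the $h_j$. The common endpoint of arcs $j-1$ and $j$ is the $j$th \emph{junction}. Represent each share by a tree that joins a point of its edge to the junctions at which it is read, and otherwise avoids the boundary of the cell. Use the same point from both sides of the edge. In general position no point lies on the trees of three shares.

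Subdivide the cells into a fine square grid, and replace the drawing of each variable by the closed grid squares it meets. Then subdivide each grid square into $30\times30$ sites, and let $G$ be the number of sites along a cell. The set of sites so assigned to a variable is its \emph{wire}. The wire of $s$ is the union of the cells not on the boundary of the array. By compactness, if the grid is fine enough then the arcs and trees whose wires meet a given $25\times25$ square of sites have a common point, and only the shares of an edge have wires that cross it, apart from $s$.

Repeat this picture with period $N=Gn$. A tile of $T_k$ consists of a site modulo $N$ and values for the wires through it. We require \eqref{eq:loop} at every site of a grid square that contains the $j$th junction. The color of an edge consists of its position, its direction and the values of the wires that contain both adjacent sites. A tile is determined by its colors, and $J$ acts on colors. The spin of a tile is $(-1)^s$ on the wire of $s$, and $0$ elsewhere. A corner site lies on no wire, so $T_k$ is nonempty.

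\emph{Step 4: the program.} The program checks that the $c_i$ are codes of colors of $T_{k+1}$, and forms $\tl=(J^{b_i+s}c_i)_i$. It accepts if $\tl\in T_{k+1}$ and the following holds: $\spn(\tl)=1$ in case $k$ is not a reset and $\spn(\tl)\neq0$, and $r=0$ in all other cases. The set $T_{k+1}$ is defined from the text of this same program. This is allowed by Kleene's fixed point construction, as in \cite[Sections 2.3 and 5]{DRS}. The running time is bounded by a polynomial in $\log(k+\ell)$ that can be computed from $\mathcal M$. So we can compute an $\ell$ for which the paths and the computation fit in the array for every $k$.

\emph{Step 5: verification.} Property (T1) is clear. Each wire meets a block in a connected set, so a block is the same as a solution of the array together with shares and solutions of \eqref{eq:loop}. A side word records the shares on that side. We say that it spells $c$ if the values on that side encode a pair $(c_i,b_i)$ with $J^{b_i}c_i=c$. Each color has two such pairs. If four side words spell a tile, then exactly two pairs $(s,r)$ are accepted, and otherwise none is. This gives (T2), (T3) and (T6).

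For (T4), each wire meets $U$ in an edge-connected union of $30\times30$ squares. This set stays nonempty and connected when $Q$ is removed. So the given tiling assigns one value to each wire. Every equation \eqref{eq:loop} is checked at some site outside $Q$, so these values define the unique extension.

For (T5), condition on the solutions of all $25$ arrays. Any two shares are then independent and uniform. Any one $h_j$ is uniform and independent of all shares. The square $Q$ sees at most one wire $s$, and otherwise only variables drawn through one point. These are at most two shares and at most two arcs. If there are two arcs then the point is a junction, and the second arc is determined by the first and by a constant, $s$, or one of those shares. So the conditional law of $y|_Q$ is a distribution $\pi_Q^s$ that depends only on $s$, and $J$ exchanges $\pi_Q^0$ and $\pi_Q^1$. Put $\pi_Q=(\pi^0_Q+\pi^1_Q)/2$. This proves the claim for invariant $g$. If $k$ is a reset then $s$ is uniform given the parents, which proves it for all $g$.
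\end{proof}

By (T2), a tile of a high level gives a large square tiled by $T_k$. So $T_k$ tiles the plane. Let $-\log\rho_k$ be the topological entropy of its space of tilings. Counting tilings of large squares with (T2) gives
\begin{equation}\label{eq:rho}
\rho_k^{N_k^2}\gamma_k\nu_k^2=\rho_{k+1},\qquad 1/\#T_k\leq\rho_k\leq1.
\end{equation}
We write $L_0=1$ and $L_{k+1}=L_kN_k$. Note that $\log L_k=O(k^2)$ and $\sum_k1/N_k<\infty$.

\section{Renormalization}

\subsection{Dissections}
Fix a level $k$ and a torus $(\mathbb R/M\Z)^2$ with $M\geq20$ an integer. Divide it into $\Pi$ square \emph{pixels} whose side is the reciprocal of an integer. Translations are always by vectors of the pixel grid.

A \emph{piece} is a nonempty union $D$ of closed pixels, not necessarily connected, whose boundary is divided into unit segments called \emph{edges}. Each edge is a union of sides of pixels, has $D$ on one side, and carries a color of $T_k$. We require that there are at most $4\area(D)$ edges. In particular $\area(D)\geq1$.

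A \emph{dissection} is a family of pieces with disjoint interiors that covers the torus, and in which each edge of a piece is an edge of another piece with the same color. Each piece is declared to be either a \emph{tile}, in which case it must be a copy of a tile of $T_k$, or a \emph{defect}. No two defects may share an edge. Tiles separated by a defect need not lie on the same unit grid.

A \emph{weight} is a translation invariant complex function $K$ on pieces. The involution $J$ acts on pieces and hence on weights. We put
\[
Z(K)=\sum_{\text{dissections}}\rho_k^{\#\text{tiles}}\prod_{\text{defects }D}K(D).
\]

Let $\omega$ be the piecewise linear function with $\omega(0)=0$ and $\omega(L_j)=(3/2)^j$ for all $j$. It is increasing and concave. So $\omega_k(d)=(2/3)^k\omega(L_kd)$ is subadditive, and
\begin{equation}\label{eq:scale}
\omega_k(1)=1,\qquad\omega_{k+1}(d/N_k)=\tfrac23\,\omega_k(d).
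\end{equation}
A \emph{tour} of a set $S$ is a finite cyclic sequence of points such that every point of $S$ is within distance $5$ of one of them. Its \emph{cost} is the sum of $\omega_k(d)$ over the distances $d$ between consecutive points. Let $\tau(S)$ be the infimum of these costs. The \emph{size} of $S$ is $|S|=100+\tau(S)$.

\begin{Lemma}\label{lem:size}
\begin{enumerate}
\item[(a)] A set $S$ is covered by at most $|S|$ squares of side $12$. Hence its $1$-neighborhood has area at most $200|S|$, and a piece $D$ has at most $800|D|$ edges.
\item[(b)] If $\tau(S)<1$ then $S$ has diameter less than $11$.
\item[(c)] Two tours that pass within distance $10$ of each other can be merged at an extra cost of at most $20$. Hence $|\bigcup S_i|\leq\sum|S_i|$ if the intersection graph of the $S_i$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
By subadditivity, a stretch of a tour whose ends are at distance at least $1$ costs at least $1$. This gives (b). For (a), follow a tour and select a point whenever it is at distance at least $1$ from the last point selected. For (c), go from one tour to the other and back, and use $\omega_k(10)\leq10$.
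\end{proof}

The next lemma is the usual tree bound for clusters (compare \cite{KP}).

\begin{Lemma}\label{lem:tree}
Consider a finite family of objects $I$ with sizes $|I|\geq1$, numbers $u(I)\geq0$ and a symmetric adjacency relation, all invariant under translation. Suppose that at most $\kappa|I||I'|$ translations make $I'$ adjacent to $I$, and that $\Pi^{-1}\sum_Iu(I)e^{2|I|}\leq1/\kappa$. Then
\[
\Pi^{-1}\sum_{\mathcal F\text{ connected}}\ \prod_{I\in\mathcal F}u(I)\leq1/\kappa,
\]
where $\mathcal F$ ranges over the nonempty connected sets of objects.
\end{Lemma}

\begin{proof}
Averaging over translations gives $\sum_{I'\sim I}u(I')e^{|I'|}\leq|I|$. Let $F_d(I)$ be the sum of $\prod u$ over the trees of depth at most $d$ rooted at $I$. Then $F_{d+1}(I)\leq u(I)\prod_{I'\sim I}(1+F_d(I'))$. By induction $F_d(I)\leq u(I)e^{|I|}$. Every connected set has a spanning tree, so it remains to sum over $I$.
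\end{proof}

\subsection{Changing the scale}
Put $a_k=a_0(1.001)^k$ and $\eps_k=e^{-100a_k}$. We choose $a_0$, computably, so that $a_k/N_k^3$ exceeds a sufficiently large absolute constant for all $k$. The norm of a weight of level $k$ is
\[
\|K\|=\Pi^{-1}\sum_D|K(D)|\,e^{a_k|D|}.
\]

\begin{Proposition}\label{prop:step}
Let $N=N_k$ and let $M$ be a multiple of $20N$. Shrink the torus and its pixels by the factor $N$. To each weight $K$ of level $k$ one can assign a number $\xi(K)$ and a weight $K'$ of level $k+1$ on the smaller torus, so that
\[
Z(K)=e^{-\xi(K)M^2}Z(K').
\]
The map $\xi$ is linear and $J$-invariant. The map $K\mapsto K'$ is entire, commutes with $J$ and fixes $0$. If $\|K\|\leq2$, then
\begin{enumerate}
\item[(a)] $|\xi(K)|\leq N^C\eps_k$ and $\|K'\|\leq N^C\eps_k/\eps_{k+1}$;
\item[(b)] $\|K'\|\leq1$ if $K$ is $J$-invariant or $k$ is a reset.
\end{enumerate}
\end{Proposition}

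\begin{proof}
We drop the index $k$ from $\rho,\nu,\gamma,a$. The number $\xi$ is chosen in Step 3.

\emph{Step 1: definition of $K'$.} Multiplying $Z(K)$ by $e^{\xi M^2}$ amounts to multiplying the weight of each piece $D$ by $e^{\xi\area(D)}$. Expand the weight of a tile as $\rho+\rho(e^\xi-1)$, and call the tile \emph{plain} or \emph{marked} accordingly. Marked tiles and defects are called \emph{impurities}, and $w(I)$ denotes the new weight of an impurity $I$. We call $I$ \emph{small} if $\tau(I)<1$. The \emph{core} of a small impurity is the center of the lowest of its leftmost pixels. The core of any other impurity is the impurity itself.

In this proof blocks consist of plain tiles. A block is \emph{clean} if its distance from every core exceeds $2N$. By (T1), a tile at distance more than $N$ from all impurities lies in a unique block. So each side of a clean block is also a side of another block.

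Replace each clean block by its parent. Group the other pieces into components, two pieces being adjacent if they share an edge. The boundary of a component consists of sides of clean blocks. After shrinking, each component is a piece of level $k+1$, colored by what these sides spell. We declare it a defect, and obtain a dissection of level $k+1$.

A \emph{filling} of a piece $D'$ of level $k+1$ is a connected family of plain tiles and impurities that fit together as in a dissection, has union $ND'$, and satisfies the following conditions.
\begin{enumerate}
\item[(i)] The colors along each edge of $D'$ spell the color of that edge.
\item[(ii)] Every core is at distance more than $2N$ from the boundary of $ND'$.
\item[(iii)] Every block of the family is within distance $2N$ of a core of the family.
\end{enumerate}
Each component above satisfies (i) and (ii). It then satisfies (iii), because by (ii) the cores of other components are too far away. Conversely, take a dissection of level $k+1$. Choose a spelling for each edge, and then a block for each tile and a filling for each defect, with these spellings. By (ii) the result is a dissection in which the chosen blocks are clean. By (iii) no other block is clean. So the two constructions are inverse to each other.

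Let $e(D')$ be the number of edges of $D'$, and define
\[
K'(D')=\nu^{-e(D')/2}\sum_{\text{fillings of }D'}\rho^{\#\text{plain tiles}}\prod_{\text{impurities }I}w(I).
\]
By (T2), the blocks with a given parent and given spellings have total weight $\rho^{N^2}\gamma$. An edge between two parents has $\nu$ spellings. Assign a factor $\nu^{1/2}$ to each side of each parent; on edges shared with defects this is cancelled by the factor in $K'$. Each parent now has weight $\rho_{k+1}$, by \eqref{eq:rho}. Thus $e^{\xi M^2}Z(K)=Z(K')$.

\emph{Step 2: sizes.} Consider a filling of $D'$ with impurities $I_1,\ldots,I_m$. Every plain tile is within $3N$ of an impurity. Indeed, otherwise it would extend to a block inside the filling, since by (i) the boundary edges have the positions of sides of blocks. That block would contradict (iii).

So the points of tours of the $I_i$, shrunk by $N$, come within distance $5$ of every point of $D'$. Since the filling is connected, the shrunk tours can be merged by $m-1$ links of length at most $10$. By \eqref{eq:scale},
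\[
|D'|\leq100+\tfrac23\sum_i\tau(I_i)+20(m-1).
\]
Call the filling \emph{simple} if $m=1$ and $I_1$ is small. For all other fillings this gives
\begin{equation}\label{eq:gain}
|D'|\leq0.997\sum_i|I_i|,\qquad\text{so}\qquad a_{k+1}|D'|\leq0.998\,a\sum_i|I_i|.
\end{equation}

\emph{Step 3: simple fillings.} In a simple filling, the tiles outside the $11$-neighborhood of the core lie on one unit grid and have consistent positions. By (i), the set $ND'$ is a union of squares of the corresponding grid of blocks. By (ii) and (iii), it consists of the $5\times5$ such squares centered at the one that contains the core. So $D'$ is a square of side $5$, and $|D'|=100$.

Let $Q$ be the $25\times25$ square of sites centered at the site that contains the core. There are $N^2$ possibilities for $Q$, and the impurity lies in its interior. By (T4), the part of the filling outside $Q$ extends to a unique tiling $y$ of $ND'$. Let $g_Q(y)$ be $\rho^{-625}$ times the total weight of the ways of filling $Q$, with the boundary colors given by $y$, by plain tiles and one small impurity with core in the central site. This is a function of $y|_Q$. There are $\gamma^{25}\nu^{60}$ tilings $y$ with given parents. So by \eqref{eq:rho} the simple fillings contribute
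\begin{equation}\label{eq:simple}
\sum_{y'}\rho_{k+1}^{25}\ \mathbb E\Big[\sum_Qg_Q(y)\ \Big|\ y\text{ has parents }y'\Big]
\end{equation}
to $K'(D')$, where $y'$ ranges over the tilings of $D'$ by $T_{k+1}$ with the given boundary colors.

Let $g_Q^K$ be the function $g_Q$ for $\xi=0$. It is linear in $K$, and $J$-invariant if $K$ is. Each translation class of small defects has at most one possible placement in $Q$, and this placement determines the locations of the plain tiles, of which there are at most $625$. Hence $|g_Q^K|\leq N^C\eps_k\|K\|$. We define
\[
\xi(K)=-N^{-2}\sum_Q\pi_Q(g_Q^K).
\]
Let $\|K\|\leq2$. Then $|\xi|\leq N^C\eps_k\leq1$. By (T4), marked tiles contribute exactly $e^\xi-1$ to $g_Q$. Therefore
\[
g_Q=\xi+g_Q^K+O(N^C\eps_k^2).
\]
So the expectation in \eqref{eq:simple} is $O(N^C\eps_k)$. If $K$ is $J$-invariant or $k$ is a reset, then by (T5) its first order terms cancel, and it is $O(N^C\eps_k^2)$. There are at most $N^C$ tilings $y'$ in all. So the simple fillings contribute at most $N^C\eps_k/\eps_{k+1}$ to $\|K'\|$, and at most $N^C\eps_k^2/\eps_{k+1}\leq1/2$ in case (b).

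\emph{Step 4: the other fillings.} Apply Lemma~\ref{lem:tree} to plain tiles and impurities, adjacent when they share an edge. By Lemma~\ref{lem:size} we may take $\kappa=10^6$. Put $u=\eta=e^{-300}/\#T_k$ for plain tiles, and $u(I)=|w(I)|e^{0.999a|I|}$ for impurities. The bounds on $K$ and $\xi$ give
\[
\Pi^{-1}\sum_{\text{impurities }I}|w(I)|\,e^{(a-200)|I|}\leq N^C.
\]
Since $|I|\geq100$ and $a/N^3$ is large, the hypothesis of the lemma holds.

A filling that is not simple has at most $200N^2\sum|I_i|$ plain tiles, so $\eta^{-\#\text{plain tiles}}\leq\exp(0.001a\sum|I_i|)$. By \eqref{eq:gain}, the modulus of its contribution to $K'(D')e^{a_{k+1}|D'|}$ is at most $\prod u$. A filling determines $D'$. So these fillings contribute at most $10^{-6}$ to $\|K'\|$, and (a) and (b) follow.
\end{proof}

From now on $M=20L_m$ with $m\to\infty$, and weights of level $k$ live on the torus of side $M/L_k$. We fix an integer $q$ and use pixels of side $1/q$ at level $0$. Thus $\Pi=q^2M^2$ at every level.

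\begin{corollary}\label{cor:iterate}
Let $K$ be a $J$-invariant weight of level $k$ with $\|K\|\leq2$. Put $K_k=K$, $K_{j+1}=K_j'$ and $p(K)=-\sum_{j=k}^{m-1}\xi(K_j)/L_j^2$. Then $|p(K)|\leq N_k^C\eps_k\leq1$ and, uniformly in $K$,
\[
|Z(K)|\leq\exp\big(M^2\re p(K)+o(M^2)\big).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:step}, all $K_j$ have norm at most $2$, the bound on $p$ holds, and $Z(K)=e^{M^2p(K)}Z(K_m)$. A dissection of the torus of side $20$ has at most $400$ pieces. So $|Z(K_m)|\leq(1+(\#T_m+2)\Pi)^{400}=e^{o(M^2)}$.
\end{proof}

\section{Intrinsic ergodicity}

We now count equilibrium states for a class of systems that includes those of Theorems~\ref{thm:A} and~\ref{thm:B}. We identify the sites of $\Z^2$ with pixels of side $1/q$.

\begin{definition}
A $(q,B)$\emph{-model} consists of a shift of finite type $\Omega$ with a safe symbol, a real local function $\psi$, and a local translation invariant rule that selects copies of tiles of $T_0$ in each configuration. We require the following, where (M1)--(M3) refer to all large tori.
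\begin{enumerate}
\item[(M1)] The selected tiles, and the edge-connected components of the other pixels as defects, form a dissection. Every defect is a union of unit squares.
\item[(M2)] Each tile and each defect has a set of allowed patterns with positive weights, in a translation invariant way. The configurations $x$ with a given dissection are obtained by choosing an allowed pattern freely on each piece, and $\exp\sum_v\psi(\sigma^vx)$ is the product of their weights. The total weight of the patterns is $\rho_0$ for a tile. For a defect $D$ it is a number $K_*(D)$, and
\[
\Pi^{-1}\sum_DK_*(D)(2q)^{B|D|}\leq1.
\]
\item[(M3)] There is a sliding block involution $J$ of $\Omega$ with $\psi\circ J=\psi$. It acts piece by piece, and takes the patterns of $D$ to patterns of $JD$ of the same weight.
\item[(M4)] The pressure of $\psi$ on the subshift of points without defects is $0$.
\end{enumerate}
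\end{definition}

Fix a $(q,B)$-model. Let $S$ be a finite set of pixels. Let $\phi$ be a real local function with $|\phi|\leq1$ that is determined by the pieces containing pixels of $S$ and their patterns. Up to scaling, every local function has this form. Let $d(x)$ be the number of pixels in defects, and put
\[
Z_M(\lambda,t)=\sum_x\lambda^{d(x)}\exp\sum_v(\psi+t\phi)(\sigma^vx).
\]
By \eqref{eq:torus}, for $\lambda>0$ and real $t$ the limit $F(\lambda,t)=\lim M^{-2}\log Z_M(\lambda,t)$ exists and is continuous. We have $F(1,t)=q^2P(\psi+t\phi)$, and $F(\lambda,0)\geq0$ by (M4).

\begin{Lemma}\label{lem:start}
There is a constant $A$, computable from $\mathcal M$, such that the following holds if $B\geq A$. There are weights $K_{\lambda,t}$ of level $0$, entire in $(\lambda,t)$, with $Z_M(\lambda,t)=Z(K_{\lambda,t})$, $K_{0,0}=0$, and
\[
\|K_{\lambda,t}\|\leq1\quad\text{for}\quad|\lambda|\leq\lambda_0=(2q)^{B/(400q^2)},\quad|t|\leq t_0=(2q)^{-A|S|}.
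\]
If $\phi\circ J=\pm\phi$ then $JK_{\lambda,t}=K_{\lambda,\pm t}$.
\end{Lemma}

\begin{proof}
Expand $\prod_v\big(1+(e^{t\phi(\sigma^vx)}-1)\big)$. In each term, call $S+v$ a \emph{probe} if the second summand is chosen at $v$. Call a piece \emph{active} if it is a defect or contains a pixel of a probe. Join each probe to the pieces that contain its pixels, and join active pieces that share an edge. Declare the union of the pieces in each component to be a new defect. Let $K_{\lambda,t}(D)$ be the total weight of the possible components with union $D$, summed over their patterns. Then (M2) gives $Z_M(\lambda,t)=Z(K_{\lambda,t})$, and (M3) gives the symmetry.

For the norm, apply Lemma~\ref{lem:tree} to tiles, defects and probes, adjacent when they intersect. By Lemma~\ref{lem:size} we may take $\kappa=(25q)^2$. By the same lemma, $|D|$ is at most the sum of the sizes in the component, and there are at most $200|S|$ active tiles for each probe. So the contribution of a component to $|K_{\lambda,t}(D)|e^{a_0|D|}$ is at most $\prod u$, where
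\begin{gather*}
u(\text{tile})=\eta=\frac{e^{-200}}{3\kappa\,\#T_0},\qquad
u(\text{probe})=2|t|\,e^{a_0|S|}\big(e^{100a_0}/\eta\big)^{200|S|},\\
u(I)=K_*(I)(2q)^{B|I|/2}e^{a_0|I|}\quad\text{for a defect }I.
\end{gather*}
If $A$ is large in terms of $a_0$ and $\#T_0$, each of the three kinds contributes at most $1/(3\kappa)$ to $\Pi^{-1}\sum_Iu(I)e^{2|I|}$.
\end{proof}

We assume $B\geq A$ from now on. The renormalized weights need not be positive, so Corollary~\ref{cor:iterate} bounds the pressure only from above. The next lemma shows that this bound is exact.

\begin{Lemma}\label{lem:even}
Suppose $\phi\circ J=\phi$. Let $h$ be any locally uniform subsequential limit of the functions $p(K_{\lambda,t})$ on $\Delta=\{|\lambda|<\lambda_0,\ |t|<t_0\}$. Then $F=\re h$ at the points of $\Delta$ with $\lambda>0$ and $t$ real. In particular, every equilibrium state $\mu$ of $\psi$ satisfies
\begin{equation}\label{eq:mean}
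q^2\int\phi\,d\mu=\re\partial_th(1,0).
\end{equation}
\end{Lemma}

\begin{proof}
The functions $p(K_{\lambda,t})$ are holomorphic, bounded by $1$ and zero at the origin. So limits exist and have the same properties. By Corollary~\ref{cor:iterate}, there are $\delta_M\to0$ with
\[
v_M(\lambda,t)=\re p(K_{\lambda,t})-M^{-2}\log|Z_M(\lambda,t)|+\delta_M\geq0
\]
on $\Delta$. This gives $F\leq\re h$.

The function $v_M$ is superharmonic in each variable. Let $\lambda_1>0$ be small and let $\Delta_1=\{|\lambda-\lambda_1|<\lambda_0-\lambda_1,\ |t|<t_0\}$. The mean of $v_M$ over $\Delta_1$ is at most $v_M(\lambda_1,0)$. We also have $|Z_M(\lambda,t)|\leq Z_M(|\lambda|,\re t)$. Fatou's lemma and $F(\lambda_1,0)\geq0$ give
\[
\int_{\Delta_1}\big(\re h(\lambda,t)-F(|\lambda|,\re t)\big)_+\leq\operatorname{vol}(\Delta_1)\,\re h(\lambda_1,0).
\]
As $\lambda_1\to0$, the right side tends to $0$ and $\Delta_1$ increases to $\Delta$. The integrand is continuous for $\lambda\neq0$, so it vanishes there. Hence $\re h\leq F$ at the points in question. Finally $\lambda_0>1$, so $t\mapsto P(\psi+t\phi)$ is differentiable at $0$, and \eqref{eq:mean} follows.
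\end{proof}

\begin{Proposition}\label{prop:odd}
If there are infinitely many resets, then every equilibrium state $\mu$ of $\psi$ is $J$-invariant.
\end{Proposition}

\begin{proof}
It is enough to show that $\int\phi\,d\mu\leq0$ when $\phi\circ J=-\phi$. Implied constants below do not depend on $k$ or $M$. Put $K_0(t)=K_{1,t}$ and $K_{j+1}(t)=K_j(t)'$. Then $JK_j(t)=K_j(-t)$, and $\|K_j(0)\|\leq1$ by Proposition~\ref{prop:step}(b). Define
\[
t_{j+1}=\frac{t_j\,\eps_{j+1}}{2N_j^C\eps_j},\qquad\text{so that}\qquad t_k=\eps_ke^{-O(k^2)}.
\]
By Proposition~\ref{prop:step}(a), the Schwarz lemma and induction, $\|K_j(t)\|\leq2$ for complex $|t|\leq t_j$.

Let $k$ be a reset and $0<t\leq t_k$. We have
\[
Z_M(1,t)=e^{M^2p_k(t)}Z(K_{k+1}(t)),\qquad p_k(t)=-\sum_{j\leq k}\xi(K_j(t))/L_j^2.
\]
The $j$th term of $p_k$ is even in $t$, and bounded by $N_j^C\eps_j$ on the disc of radius $t_j$. So
\[
|p_k(t)-p_k(0)|\leq\sum_{j\leq k}2N_j^C\eps_j(t/t_j)^2\leq e^{O(k^2)}t^2/\eps_k.
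\]
Moreover $|p_k(0)-p(K_{1,0})|\leq N_{k+1}^C\eps_{k+1}$, and $\re p(K_{1,0})\to F(1,0)$ by Lemma~\ref{lem:even} applied to the zero function.

Since $k$ is a reset, $\|K_{k+1}(t)\|\leq1$. The weight $\tilde K=|K_{k+1}(t)|+|JK_{k+1}(t)|$ is $J$-invariant and has norm at most $2$, and $|Z(K_{k+1}(t))|\leq Z(\tilde K)$. Applying Corollary~\ref{cor:iterate} to $\tilde K$ and letting $M\to\infty$, we obtain
\[
q^2t\int\phi\,d\mu\leq F(1,t)-F(1,0)\leq e^{O(k^2)}\big(t^2/\eps_k+\eps_{k+1}\big).
\]
Take $t=\sqrt{\eps_k\eps_{k+1}}=\eps_ke^{-a_k/20}$, which is at most $t_k$ for large $k$. Then $\int\phi\,d\mu\leq e^{O(k^2)-a_k/20}$. This tends to $0$ along the resets, because $a_k$ grows exponentially.
\end{proof}

For the converse we need to read the higher levels of the hierarchy from a configuration. Call a pixel $0$\emph{-bad} if it lies in a defect. Call it $(k+1)$\emph{-bad} if within distance $4L_{k+1}$ of it there are two $k$-bad pixels more than $20L_k$ apart. Distances between pixels are measured between centers. A pixel that is not $k$-bad is $k$\emph{-good}.

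\begin{Lemma}\label{lem:sparse}
There is a constant $B_0\geq A$, computable from $\mathcal M$, such that the following holds if $B\geq B_0$. Under every equilibrium state $\mu$ of $\psi$, a given pixel is $k$-bad with probability at most $2^{-2^k}$.
\end{Lemma}

\begin{proof}
Let $S$ be a finite set of pixels more than $2$ apart, and let $\phi$ be the indicator that all of them lie in defects. This function is $J$-invariant. The components that contribute to $\partial_tK_{\lambda,t}|_{t=0}$ have one probe, all of whose pixels lie in defects. By (M1) these defects have at least $q^2\#S$ pixels. By the chain rule, $\partial_th(\lambda,0)$ therefore vanishes to order $q^2\#S$ at $\lambda=0$. It is bounded by $1/t_0$, by Cauchy's estimate. The Schwarz lemma and \eqref{eq:mean} give
\begin{equation}\label{eq:peierls}
\mu(S\text{ lies in defects})\leq t_0^{-1}\lambda_0^{-q^2\#S}=(2q)^{A|S|-B\#S/400}.
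\end{equation}

Unwinding the definition of a $k$-bad pixel $z$ gives a binary tree of pixels of depth $k$. Its leaves form a set $S$ of $2^k$ pixels in defects. By induction they are within $5L_k$ of $z$ and more than $2$ apart. The number $w_k$ of possible trees satisfies $w_k\leq(9qL_k)^4w_{k-1}^2$. Since $\sum_j2^{-j}\log L_j<\infty$, we get $w_k\leq(2q)^{A'2^k}$ with $A'$ computable from $\mathcal M$. The largest cost $c_k$ of a tour around such a tree satisfies
\[
c_k\leq2c_{k-1}+4\omega(4L_k)\leq2c_{k-1}+16(3/2)^k.
\]
So $c_k\leq48\cdot2^k$ and $|S|\leq148\cdot2^k$. Summing \eqref{eq:peierls} over the trees proves the lemma with $B_0=400(148A+A'+1)$.
\end{proof}

\begin{Proposition}\label{prop:order}
Suppose $B\geq B_0$ and there are finitely many resets. Then no ergodic equilibrium state $\mu$ of $\psi$ is $J$-invariant.
\end{Proposition}

\begin{proof}
We assign to every $k$-good pixel a \emph{$k$-tile}, that is, a square of side $L_k$ that contains it, labeled by an element of $T_k$. The assignment will commute with translations and with $J$. Adjacent $k$-good pixels will have equal $k$-tiles, or $k$-tiles that match along a full side. For $k=0$ we use the selected tiles.

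Let $z$ be $(k+1)$-good. The $k$-bad pixels within $4L_{k+1}$ of $z$ lie in a rectangle with sides at most $21L_k$. The rest of this neighborhood is connected, so its $k$-tiles lie on one grid. They form a tiling with a hole of at most $25\times25$ squares, and their positions determine a grid of blocks. By (T4), the block containing $z$ and its eight neighbors can be completed uniquely. We assign to $z$ the parent of its block. The completion does not depend on the rectangle chosen as the hole, since the intersection of two choices is again a choice. So adjacent $(k+1)$-good pixels receive equal or matching parents, which completes the induction.

Let $E_k$ be the event that some pixel within $4L_{k+1}$ of the origin is $k$-bad. By Lemma~\ref{lem:sparse}, $\mu(E_k)\leq(9qL_{k+1})^22^{-2^k}$. Let $E_k'$ be the event that $E_{k+1}$ fails and the origin is within $2GL_k$ of the boundary of its $(k+1)$-tile. Suppose a translate of $E'_k$ occurs at some pixel of a square of side $L_{k+1}$. Then all pixels of that square are $(k+1)$-good, and their $(k+1)$-tiles lie on one grid. So translates of $E_k'$ occur at a proportion at most $9G/N_k$ of these pixels. By invariance, $\mu(E'_k)\leq9G/N_k$.

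By the Borel--Cantelli lemma, almost surely only finitely many of the events $E_k,E_k'$ occur. For large $k$, the $k$-tile of the origin then lies in a block whose parent is the $(k+1)$-tile of the origin, at least $G$ tiles away from its boundary. By (T6), the spins of these tiles are eventually equal to a constant $\Sigma(x)\in\{-1,1\}$. Adjacent pixels eventually have the same $k$-tile, so $\Sigma$ is shift invariant almost surely. By ergodicity it is almost surely constant. Since $\Sigma\circ J=-\Sigma$, we conclude that $J\mu\neq\mu$.
\end{proof}

\begin{Theorem}\label{thm:main}
A $(q,B)$-model with $B\geq B_0$ has a unique equilibrium state if $\mathcal M$ prints infinitely often. Otherwise it has exactly two ergodic equilibrium states, and $J$ exchanges them.
\end{Theorem}

\begin{proof}
By \eqref{eq:mean}, all equilibrium states agree on $J$-invariant local functions. So $\mu+J\mu$ is the same for all of them. If $\mu$ is ergodic, it follows that $\mu$ and $J\mu$ are the only ergodic equilibrium states. Propositions~\ref{prop:odd} and~\ref{prop:order} determine whether they are equal.
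\end{proof}

\section{Undecidability}

It remains to construct the models.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $T=T_0$, $q=1$, $\Omega=T^{\Z^2}$ and $\psi=\log\rho_0-\beta H_T$. Select the tiles that match all four neighbors. The allowed patterns on a defect are those that have its boundary colors and in which every site takes part in a mismatch. Let $J$ act site by site. A defect with $n$ sites has size at most $102n$ and at least $n/2$ mismatches. So the sum in (M2), for $B=B_0$, is at most
\[
\sum_{n\geq1}\big(C\,\#T\,2^{102B_0}e^{-\beta/2}\big)^n.
\]
This is at most $1$ for $\beta$ above a computable $\beta_0$. The other conditions are immediate. The result follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:upper}.
\end{proof}

\begin{Proposition}\label{prop:binary}
From $\mathcal M$ one can compute an integer $q$ and a hereditary binary shift of finite type that is a $(q,B_0)$-model for a constant potential.
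\end{Proposition}

\begin{proof}
Let $c$ be a large integer and $q=(c\,\#T_0)^2$. The nonzero differences of the set of sites $\{(i,i^2):0\leq i<\sqrt q\}$ are distinct. Partition it into sets $Y_\tl$, $\tl\in T_0$, with $c$ elements each. A \emph{placed tile} is a pair $(v,\tl)\in\Z^2\times T_0$. Its \emph{square} is the set of sites $v+[0,q)^2$, which is a unit square of pixels, and its \emph{code} is $v+Y_\tl$. Codes of different placed tiles share at most one site, and a unit square meets at most four disjoint unit squares. Hence:
\begin{itemize}
\item[($*$)] the codes of a family of placed tiles with disjoint squares cover at most four sites of the code of any placed tile outside the family.
\end{itemize}

A placed tile is \emph{present} in $x\in\{0,1\}^{\Z^2}$ if $x$ has at least five ones in its code. Let $\Omega$ be defined by the following rules.
\begin{enumerate}
\item[(R1)] If $(v,\tl)\neq(v',\tl')$ are present and $\|v-v'\|_\infty<3q$, then $v-v'\in q\Z^2\setminus\{0\}$, and the tiles match if their squares share a side.
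\item[(R2)] For every unit square $W$ of pixels there is a family of placed tiles with disjoint squares that includes all present tiles meeting $W$, and whose codes cover the ones in $W$.
\end{enumerate}
Each instance of these rules is checked in a region of diameter at most $4$ units. Both rules survive the removal of ones. So $\Omega$ is hereditary and of finite type. By (R2), the ones in the square of a present tile lie in its code. Call a pixel \emph{uncovered} if it lies in the square of no present tile. By (R2), a unit square contains at most $16$ uncovered ones.

The uncovered pixels form a union of unit squares. Indeed, by (R1) the present tiles that meet the open square of radius $1$ about the center of an uncovered pixel lie on one grid. The square of that grid which contains the pixel is uncovered.

We select the present tiles at distance more than $10$ from all uncovered pixels. Within distance $10$ of a selected tile, the present tiles form a tiling. This gives (M1).

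The allowed patterns on a tile are the $w=\sum_{j\geq5}\binom cj$ subsets of its code with at least five elements. The allowed patterns on a defect are those that occur on it in some configuration having it as a defect. Choose any allowed patterns on the pieces of a dissection. A region of diameter $4$ either lies in one piece or meets a boundary. In the second case it is covered by matching tiles, and by ($*$) no other tile is present there. So the rules hold everywhere, and the present tiles are those of the chosen patterns. Uncovered pixels are at distance more than $10$ from the boundary of their defect. Every present tile in a defect is within $10$ of an uncovered pixel of that defect. So the resulting configuration has the given dissection. Put $\psi=q^{-2}\log(\rho_0/w)$, and give each pattern on a piece $D$ the weight $(\rho_0/w)^{\area(D)}$. This gives (M2) except for the inequality. The points without defects have entropy $q^{-2}\log(w/\rho_0)$, which gives (M4).

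For (M3), replace the ones in each present tile $(v,\tl)$ by the corresponding ones of $v+Y_{J\tl}$, using the bijection $Y_\tl\to Y_{J\tl}$ that preserves the order of first coordinates. Call the result $Jx$. The families in (R2), with $J$ applied to their present members, cover the ones of $Jx$. By ($*$), a tile present in $Jx$ belongs to the modified family for its own square. The members that were not present in $x$ have unchanged squares, so they are not present in $Jx$. Hence the present tiles of $Jx$ are exactly the images of those of $x$. Thus $Jx\in\Omega$ and (M3) holds.

Finally, let a defect $D$ meet $n$ squares of a fixed unit grid. Since $D$ is connected, $|D|\leq102n$. Every point of $D$ is within distance $11$ of an uncovered unit square in $D$. So the uncovered area of $D$ is at least $n/C$. Suppose one of the $n$ grid squares is prescribed. Then there are at most $(Cq)^{Cn}$ choices for $D$ with its colored edges, its present tiles and its uncovered ones, because each grid square contains boundedly many of these. For each choice the total weight of the patterns is at most
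\[
w^{\#\text{present tiles}}(\rho_0/w)^{\area(D)}\leq w^{-n/C}.
\]
So the sum in (M2) is at most $\sum_{n\geq1}\big((Cq)^C(2q)^{102B_0}w^{-1/C}\big)^n$. Here $w$ grows exponentially in $c$ and $q$ grows quadratically. So we can compute a value of $c$ for which the sum is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section 2.3, the subshift of Proposition~\ref{prop:binary} is a bounded density shift whose windows and bounds can be computed from $\mathcal M$. By Theorem~\ref{thm:main}, it has one ergodic measure of maximal entropy if $\mathcal M$ prints infinitely often, and two otherwise. So the problem is $\Pi^0_2$-hard. It is $\Pi^0_2$ by Lemma~\ref{lem:upper}.
\end{proof}

Neither a $\Pi^0_2$-complete set nor its complement is computably enumerable. So every computably enumerable list of checkable sufficient conditions for intrinsic ergodicity misses some example, and so does every such list for its failure. In particular we obtain the following.

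\begin{corollary}
Fix a computably axiomatized theory whose arithmetic theorems are true. There is an intrinsically ergodic planar bounded density shift that the theory cannot prove to be intrinsically ergodic. There is also one with two ergodic measures of maximal entropy for which the theory cannot refute intrinsic ergodicity.
\end{corollary}

Our windows are sparse and irregular sets. Rectangles would be closer to the intervals of \cite{stanley}.

\begin{question}
Is intrinsic ergodicity decidable for planar bounded density shifts with finitely many rectangular windows?
\end{question}

Our results concern invariant measures, and they leave the following problem open.

\begin{question}
Is it decidable whether an integer valued nearest neighbor potential on a planar full shift has a unique Gibbs measure, invariant or not?
\end{question}

\end{document}
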